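\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{exa}{Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}

\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\eps{\varepsilon}
\def\noi{\noindent}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A uniform limit theorem for the sample volume fraction of Boolean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
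We prove that the sample volume fraction of a Boolean set with convex grains, observed in a convex
window, is approximated in law by an explicit infinitely divisible variable. The error is at most a
dimensional constant times the coefficient of variation of the uncovered volume. This bound has the
optimal order and is uniform in the intensity, the grain distribution and the window. For an
arbitrary sequence of such models, we show that as soon as the uncovered volume obeys the law of
large numbers, the estimation error has the same limit as a Poisson integral plus an independent
Gaussian variable, under every normalization. We deduce a necessary and sufficient condition for
asymptotic normality and determine all limit laws that are unbounded above. For long-range dependent
Boolean sets and their sections, the stable limit survives up to an intensity logarithmic in the
window size. It is then replaced by a Gaussian limit, which holds up to the threshold of complete
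coverage. The geometric ingredient is a three-point inequality obtained from a quantitative Helly
argument.
\end{abstract}

{\small
\noi {\it Keywords:} Boolean set, volume fraction, vacancy, high intensity, long-range dependence,
infinitely divisible approximation, stable limit distribution, quantitative Helly theorem.

\noi {\it 2020 Mathematics Subject Classification:} Primary, 60D05, 60F05; secondary, 60E07, 60G55, 52A35.
}

\section{Introduction}

The fraction of space occupied by a random set is the first quantity measured in stereology, and the
Boolean set is the standard model for judging the accuracy of this measurement \cite{CSKM,Hall88}.
Let $\mathcal K$ be the space of convex bodies (compact convex sets with interior points) in
$\R^\nu$, and let $Q$ be a measure on $\mathcal K$ with
\begin{equation}\label{mu}
0<\mu:=\int |K|\,Q(\d K)<\infty,
\end{equation}
where $|K|$ is the volume of $K$. The grains form a Poisson process $\mathcal N$ on $\mathcal K$
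whose intensity $\Lambda$ is the image of $\d u\,Q(\d K)$ under $(u,K)\mapsto u+K$. The {\it random
grain model} and the {\it Boolean set} are
\[
X(t):=\mathcal N\{K: t\in K\},\qquad \mathcal X:=\{t\in\R^\nu: X(t)\ge1\}.
\]
If germs of intensity $M$ carry independent copies of a generic grain $\Xi$, then
$Q=M\,\P(\Xi\in\cdot)$. Each $X(t)$ is Poisson with mean $\mu$, and
\[
r(t):=\Cov(X(0),X(t))=\int|K\cap(K+t)|\,Q(\d K).
\]

The {\it volume fraction} is $p=1-q$, where $q:=\e^{-\mu}$. It is estimated in a window
$W\in\mathcal K$ by the {\it sample volume fraction} $\widehat p:=|\mathcal X\cap W|/|W|$. The
uncovered volume $V:=|W\setminus\mathcal X|$ has mean, variance and relative variance
\begin{equation}\label{msd}
m:=q|W|,\qquad \sigma^2:=q^2\int_{W^2}(\e^{r(x-y)}-1)\,\d x\,\d y,\qquad \delta:=\sigma^2/m^2 .
\end{equation}
Our subject is the distribution of the estimation error
\[
S:=|W|(\widehat p-p)=m-V .
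\]

This distribution is known in several separate regimes. For a fixed model and $W=\lambda A$,
$\lambda\to\infty$, it is asymptotically Gaussian if $\E|\Xi|^2<\infty$, see
\cite{Badd,Mase} and \cite[Theorem 3.5]{Hall88}. Rates of convergence, with constants depending on
the model, are given in \cite{Hein,GP,dB,HLS}. Bierm\'e, Durieu and Surgailis \cite{BDS}, extending
\cite{Sur}, obtained an $\alpha$-stable limit when $\P(|\Xi|>x)$ decays like $x^{-\alpha}$,
$1<\alpha<2$, and the grains are not too elongated. They also treated observations on hyperplanes
for randomly homothetic grains. Their proof shows that $S$ is asymptotically equal to the linear
statistic
\begin{equation}\label{Y}
Y:=q\int_W(X(t)-\mu)\,\d t .
\end{equation}
This variable is infinitely divisible, and its L\'evy measure $\Pi$ is the restriction to
$(0,\infty)$ of the image of $\Lambda$ under $K\mapsto q|K\cap W|$. Its Gaussian, stable and
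intermediate limits, when the intensity or the shape of the window varies with its size, have been
studied in detail \cite{MRRS,KLNS,PS}.

The reduction of $S$ to $Y$ is made with $\mu$ fixed. When $\mu\to\infty$, the uncovered set breaks
into small holes, and no fixed number of terms of the Charlier expansion used in \cite{Sur,BDS}
accounts for them. For equal arcs on a circle, Siegel \cite{Sieg} found a normal limit, and a
Poisson mixture of gamma laws at the threshold of complete coverage. In higher dimensions the
behavior at this threshold was described by Hall \cite{Hall85} and Janson \cite{Jan}; see
\cite{PY,Zhou} for recent work on complete coverage. For $\nu\ge2$ we know of no limit theorem for
$S$ that covers the whole range between fixed intensity and the threshold, nor of one that allows
long-range dependence at high intensity.

We show that a single approximation holds in all these regimes. Let $G$ be a standard normal
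variable independent of $Y$, and let $\tau^2:=\sigma^2-\Var Y$. Theorem~\ref{thm1} states that
\begin{equation}\label{main}
\Big|\E f\Big(\frac S\sigma\Big)-\E f\Big(\frac{Y+\tau G}{\sigma}\Big)\Big|
\le C_\nu\,\|f'''\|_\infty\sqrt\delta
\end{equation}
for {\it every} $Q$ satisfying \eqref{mu} and {\it every} $W\in\mathcal K$, with a constant that
depends only on the dimension. The order $\sqrt\delta$ cannot be improved, and \eqref{main} fails
for general non-convex grains, even on the line. A consequence is that, for any sequence of models
and windows, $S/\sigma$ is asymptotically standard normal if and only if $\delta\to0$ and $\Pi$
satisfies the Lindeberg condition (Corollary~\ref{cor1}). For a fixed generic grain with
$\E|\Xi|^2<\infty$ and finite mean surface area, this gives the central limit theorem at exactly
those intensities that lie below the coverage threshold (Corollary~\ref{cor2}).

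Under long-range dependence, $\sigma$ may be much larger than the typical size of $S$.
Theorem~\ref{thm2} deals with arbitrary normalizations. Its only hypothesis is the law of large
numbers $(1-\widehat p)/(1-p)\to1$ in probability. Its conclusion is that $S$ has the same limits as
$Y$ plus an explicit independent Gaussian term. The hypothesis holds automatically whenever the
normalized error has a limit that is unbounded above, and Corollary~\ref{cor3} lists all such
limits.

Finally, we apply these results to the randomly homothetic model of \cite{BDS} with convex grains
and intensity $M\to\infty$. In the full space, the limit is $\alpha$-stable for
$\mu\le(2/\alpha-1)\log|W|$. After a transition located to within $O(1)$ in $\mu$, it is Gaussian up
to the coverage threshold $\mu\approx\log|W|+\nu\log\log|W|$. Theorem~\ref{thm3} gives the precise
statement, also on hyperplanes. In the linear model the passage from stable to Gaussian limits
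needs an intensity polynomial in $|W|$ \cite{KLNS}. Here the Gaussian limit is produced by the holes
and appears at a logarithmic intensity.

The proof of \eqref{main} has two parts. The first bounds the left-hand side, for arbitrary grains,
by an integral of the probability that three points are uncovered. It combines Lindeberg's
interpolation with size-biasing, which was used for coverage problems in \cite{GP}, and with a
covariance inequality of Newman's type \cite{New}. The second part bounds this integral by the first
two moments of $V$, using the selection idea behind the quantitative Helly theorem \cite{BKP}. The
outcome is a geometric counterpart of the results of \cite{Ruc,BKR} on subgraph counts in random
graphs, where normality is also governed by the relative variance. We do not treat the higher
excursion sets $\{X\ge k\}$, $k\ge2$, considered in \cite{BDS}, and we do not classify the limits of
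$V$ when the law of large numbers fails.

Section~\ref{sec:unif} contains the uniform approximation, its consequences for normal limits, and
examples showing its sharpness. Section~\ref{sec:lim} treats general normalizations.
Section~\ref{sec:hom} concerns randomly homothetic grains at high intensity.

\smallskip
{\it Notation.} We write $|B|$ for the Lebesgue measure of a set in its ambient space, $|t|$ for the
Euclidean norm, $\I$ for indicators, and $h(K):=|K\cap W|$. The letters $c,C$ stand for positive
constants whose values may change, and $a\asymp b$ means $c\le a/b\le C$. The Wasserstein distance
$d_{\rm W}$ is defined by $1$-Lipschitz test functions. For sequences of models we omit the index.

\section{Uniform approximation of the sample volume fraction}\label{sec:unif}

For a Borel function $\phi$ with $|\phi|\le\I_W$ put
\begin{gather*}
S(\phi):=\int\phi(t)\big(\I(t\in\mathcal X)-p\big)\,\d t,\qquad
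Y(\phi):=q\int\phi(t)(X(t)-\mu)\,\d t,\\
\tau^2(\phi):=q^2\iint\phi(x)\phi(y)\big(\e^{r(x-y)}-1-r(x-y)\big)\,\d x\,\d y .
\end{gather*}
All powers of $r$ are positive definite, so $\tau^2(\phi)\ge0$. For $\phi=\I_W$ we recover $S$, $Y$
and $\tau^2$.

\begin{theorem}\label{thm1}
There is a constant $C_\nu$, depending only on $\nu$, such that the following holds for every
measure $Q$ on $\mathcal K$ satisfying \eqref{mu} and every $W\in\mathcal K$.

\noi (i) If $|\phi|\le\I_W$ and $f\in C^3(\R)$ has a bounded third derivative, then
\[
\big|\E f(S(\phi))-\E f\big(Y(\phi)+\tau(\phi)G\big)\big|\le C_\nu\|f'''\|_\infty\,\frac{\sigma^4}{m}.
\]
(ii) We have
\[
d_{\rm W}(S/\sigma,G)\le C_\nu\sqrt\delta+\sigma^{-3}\int x^3\,\Pi(\d x).
\]
\end{theorem}

\begin{remark}\label{rem1}
Convexity of the grains is used only through one inequality. For a compact set $K$ of positive
volume, let $\|\cdot\|_K$ be the norm with unit ball $\conv(K-K)$. The proof applies to arbitrary
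compact grains of positive volume, with a constant depending on $\nu$ and $\kappa$, provided that
for some $\kappa\ge\nu$
\begin{equation}\label{reg}
\mu-r(t)\le\int|K|\min(1,\kappa\|t\|_K)\,Q(\d K),\qquad t\in\R^\nu .
\end{equation}
Convex grains satisfy \eqref{reg} with $\kappa=\nu$. Indeed, if $s=\|t\|_K\le1$, then $t=s(a-b)$
with $a,b\in K$, and $(1-s)K+sa\subset K\cap(K+t)$. Hence
\begin{equation}\label{cov}
|K\cap(K+t)|\ge(1-\|t\|_K)_+^\nu\,|K|\ge(1-\nu\|t\|_K)|K|,\qquad K\in\mathcal K.
\end{equation}
Condition \eqref{reg} also holds for the non-convex grains $\Xi=R^{1/\nu}\Xi^0$ of \cite{BDS}, with
$\Xi^0$ in the unit ball and independent of $R$, if $\E|\Xi^0\setminus(\Xi^0+t)|\le c|t|$. One can
then take $\kappa=\max(\nu,2c/\E|\Xi^0|)$, whatever the intensity and the law of $R$.
\end{remark}

\begin{corollary}\label{cor1}
For any sequence of Boolean sets with convex grains and of convex windows in $\R^\nu$, we have
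$S/\sigma\limd G$ if and only if
\[
\delta\to0\qquad\text{and}\qquad \sigma^{-2}\int_{x>\eta\sigma}x^2\,\Pi(\d x)\to0
\quad\text{for every }\eta>0 .
\]
\end{corollary}

\begin{corollary}\label{cor2}
Let $\Xi$ be a random convex body with $\E|\Xi|^2<\infty$ and finite mean surface area. Let
$Q=M\,\P(\Xi\in\cdot)$ and $W=\lambda A$, where $A\in\mathcal K$, $\lambda\to\infty$ and
$M=M(\lambda)\ge1$. Then $S/\sigma\limd G$ if and only if
\[
n_\lambda:=\lambda^\nu M^\nu\e^{-M\E|\Xi|}\to\infty .
\]
If also $\E|\Xi|^3<\infty$, then $d_{\rm W}(S/\sigma,G)=O(n_\lambda^{-1/2})$.
\end{corollary}

Theorem~\ref{thm1} follows from two propositions. Write $r_{xy}:=r(x-y)$ and
$r_{xyz}:=\Lambda\{K:x,y,z\in K\}$. The probability that $x,y,z$ are all uncovered is
$q^3\e^{\Gamma}$, where
\[
\Gamma=\Gamma(x,y,z):=3\mu-\Lambda\{K:K\cap\{x,y,z\}\ne\emptyset\}=r_{xy}+r_{yz}+r_{xz}-r_{xyz}.
\]
Define
\[
T:=q^3\int_{W^3}\e^{\Gamma}(1-\e^{-r_{xy}})(1-\e^{-r_{yz}})\,\d x\,\d y\,\d z,\qquad
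a(x):=q\int_W(\e^{r_{xz}}-1)\,\d z .
\]
Since $\Gamma\ge r_{xy}+r_{yz}$,
\begin{equation}\label{aT}
q\int_Wa(x)^2\,\d x\le T .
\end{equation}

\subsection{Reduction to a three-point integral}

\begin{proposition}\label{prop1}
For arbitrary compact grains of positive volume satisfying \eqref{mu}, and $f,\phi$ as in
Theorem~\ref{thm1},
\begin{gather}
\big|\E f(S(\phi))-\E f\big(Y(\phi)+\tau(\phi)G\big)\big|\le\tfrac32\|f'''\|_\infty T,\label{p1a}\\
d_{\rm W}(S/\sigma,G)\le\sigma^{-3}\Big(7T+\int x^3\,\Pi(\d x)\Big).\label{p1b}
\end{gather}
\end{proposition}

\noi{\bf Proof.} Restrict $Q$ to grains with volume at least $1/j$ and diameter at most $j$. As
$j\to\infty$, the variables $S(\phi)$ and $Y(\phi)$ converge in $L^4$, and $\sigma$, $\tau(\phi)$,
$T$ and $\int x^3\Pi(\d x)$ converge as well. We may therefore assume that the grains meeting $W$
have finite $\Lambda$-measure. For a bounded function $F$ of these grains and a Poisson process of
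intensity $s\Lambda$, differentiating the Poisson series gives
\begin{equation}\label{russo}
\frac{\d}{\d s}\E_sF=\int\E_s\big[F(\mathcal N\cup\{K\})-F(\mathcal N)\big]\Lambda(\d K).
\end{equation}

\noi{\it Step 1: covariance inequalities.} Let $J(y):=\I(y\notin\mathcal X)$. For a constant
$\beta>0$ set
\[
U:=\beta\int\phi J,\qquad U_K:=\beta\int_K\phi J,\qquad
\bar U:=\beta\int_WJ,\qquad \bar U_K:=\beta\int_{K\cap W}J .
\]
Let $\E'$ and $\E''$ refer to Poisson processes with intensities $\Lambda''\le\Lambda'\le\Lambda$,
not necessarily translation invariant. When grains are deleted, $U$ changes by at most the increase
of $\bar U$. Thus, for Lipschitz $g$,
\begin{equation}\label{del}
|\E''g(U)-\E'g(U)|\le\Lip(g)\,(\E''\bar U-\E'\bar U).
\end{equation}
Conditioning on $J(y)=1$ amounts to deleting the grains that contain $y$. So \eqref{del} gives
$|\Cov'(J(y),g(U))|\le\Lip(g)\Cov'(J(y),\bar U)$. Moreover,
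$\E'J(y)\,\E'J(z)=\E'[J(y)J(z)]\,\e^{-\Lambda'\{K:\,y,z\in K\}}$, whence
\begin{equation}\label{JJ}
0\le\Cov'(J(y),J(z))\le\E'[J(y)J(z)]\,(1-\e^{-r_{yz}}).
\end{equation}
Integrating over $y\in K\cap W$, we obtain
\begin{equation}\label{newman}
|\Cov'(U_K,g(U))|\le\Lip(g)\Cov'(\bar U_K,\bar U),\qquad \Var'U_K\le\Cov'(\bar U_K,\bar U).
\end{equation}

\noi{\it Step 2: interpolation in the intensity.} Assume $\|f'''\|_\infty\le1$. For $s\in[0,1]$, let
$\E_s$ refer to the intensity $s\Lambda$, and take $\beta=\e^{-(1-s)\mu}$, so that
$\beta\,\E_sJ(y)=q$. Let $\E_s^x$ be $\E_s$ conditioned on $J(x)=1$. Then
$\beta\,\E_s^xJ(y)=q\e^{sr_{xy}}$. Put
\[
v_0:=q\int_K\phi,\qquad v:=\E^x_sU_K=q\int_K\phi(y)\e^{sr_{xy}}\d y,\qquad
\bar v:=q\int_{K\cap W}\e^{sr_{xy}}\d y .
\]
Note that $|v_0|,|v|\le\bar v$ and $|v-v_0|\le a(x)$. The function
\[
\tau_s^2:=q^2\iint\phi(x)\phi(y)(\e^{sr_{xy}}-1-sr_{xy})\,\d x\,\d y
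\]
is nondecreasing in $s$. Since $\Lambda\{K:x,y\in K\}=r_{xy}$,
\begin{equation}\label{taudot}
\frac{\d\tau_s^2}{\d s}=q\int\phi(x)\int_{K\ni x}(v-v_0)\,\Lambda(\d K)\,\d x .
\end{equation}
Let $Z_s$ be a random variable with
\[
\log\E\e^{\i\theta Z_s}=(1-s)\int(\e^{-\i\theta v_0}-1+\i\theta v_0)\,\Lambda(\d K)
-\tfrac12\theta^2(\tau_1^2-\tau_s^2),
\]
and set
\[
f_s(u):=\E f\Big(q\int\phi-u-Z_s\Big),\qquad H(s):=\E_sf_s(U).
\]
Then $H(0)=\E f(Y(\phi)+\tau(\phi)G)$, $H(1)=\E f(S(\phi))$ and $\|f_s'''\|_\infty\le1$. Define
\[
\chi(u,w):=\int_0^1\big(f_s'(u)-f_s'(u-tw)\big)\d t,
\]
so that $w\chi(u,w)=f_s(u-w)-f_s(u)+wf_s'(u)$. Its partial derivatives satisfy
\begin{equation}\label{chi}
|\partial_1\chi|\le\tfrac12|w|,\qquad|\partial_1\partial_2\chi|\le\tfrac12,\qquad
|\partial_2^2\chi|\le\tfrac13,\qquad\partial_2\chi(u,0)=\tfrac12f_s''(u).
\end{equation}
Adding a grain $K$ replaces $U$ by $U-U_K$. The derivative of $\beta$ contributes
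$\mu\E_s[Uf_s'(U)]$ to $H'(s)$, and $\mu U=\int U_K\Lambda(\d K)$. By \eqref{russo} and the form of
$Z_s$,
\[
H'(s)=\int\E_s\big[U_K\chi(U,U_K)-v_0\chi(U,v_0)\big]\Lambda(\d K)
-\frac12\frac{\d\tau_s^2}{\d s}\,\E_sf_s''(U).
\]
For bounded $F$ we have $\E_s[U_KF]=q\int_K\phi(x)\E_s^xF\,\d x$. Together with \eqref{taudot}, this
yields
\begin{equation}\label{Hprime}
H'(s)=q\int\phi(x)\int_{K\ni x}(\Delta_1+\Delta_2+\Delta_3)\,\Lambda(\d K)\,\d x,
\end{equation}
where
\begin{align*}
\Delta_1&:=\E_s^x[\chi(U,U_K)-\chi(U,v)],\\
\Delta_2&:=\E_s^x\chi(U,v)-\E_s\chi(U,v),\\
\Delta_3&:=\E_s\big[\chi(U,v)-\chi(U,v_0)-\tfrac12(v-v_0)f_s''(U)\big].
\end{align*}

\noi{\it Step 3: proof of \eqref{p1a}.} Since $\E_s^x\bar U-\E_s\bar U\le a(x)$, \eqref{del} and
\eqref{chi} give $|\Delta_2|\le\frac12\bar v\,a(x)$. Also $|\Delta_3|\le\frac13\bar v\,a(x)$ by
\eqref{chi}. Now
\begin{equation}\label{vbar}
\int_0^1\int_{K\ni x}\bar v\,\Lambda(\d K)\,\d s=q\int_W\int_0^1r_{xy}\e^{sr_{xy}}\,\d s\,\d y=a(x).
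\end{equation}
By \eqref{aT}, the terms $\Delta_2$ and $\Delta_3$ contribute at most $\frac56T$ to $|H(1)-H(0)|$.

Taylor's formula around $v=\E_s^xU_K$ and \eqref{newman} give
\[
|\Delta_1|\le\big|\Cov_s^x\big(U_K,\partial_2\chi(U,v)\big)\big|+\tfrac16\Var_s^xU_K
\le\tfrac23\Cov_s^x(\bar U_K,\bar U).
\]
Furthermore,
\begin{equation}\label{three}
\beta^2\,\E_s^x[J(y)J(z)]=q^2\e^{s\Gamma}\le q^2\e^{\Gamma-(1-s)r_{xy}} .
\end{equation}
By \eqref{JJ}, it follows that
\begin{align}
&q\int_0^1\!\!\int_W\int_{K\ni x}\Cov_s^x(\bar U_K,\bar U)\,\Lambda(\d K)\,\d x\,\d s\notag\\
&\qquad\le q^3\int_{W^3}\e^{\Gamma}(1-\e^{-r_{yz}})\int_0^1r_{xy}\e^{-(1-s)r_{xy}}\,\d s\,\d x\,\d y\,\d z=T.
\label{covT}
\end{align}
So $\Delta_1$ contributes at most $\frac23T$, and \eqref{p1a} is proved.

\smallskip
\noi{\it Step 4: proof of \eqref{p1b}.} By the standard bound on solutions of Stein's equation
\cite[Lemma 2.4]{CGS},
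\[
d_{\rm W}(S/\sigma,G)\le2\sigma^{-3}\sup_{\Lip(g')\le1}\big|\E[(V-m)g(V)-\sigma^2g'(V)]\big|.
\]
Take $\phi=\I_W$ and $\beta=1$, so that $U=V$ and $\bar v=v$. In this step, let $\E_s^x$ refer to
the intensity equal to $(1-s)\Lambda$ on the grains containing $x$ and to $\Lambda$ on the others.
Again $\E_s^xU_K=v$. Also
\[
\E_s^x[J(y)J(z)]=q^2\e^{\Gamma-(1-s)(\Gamma-r_{yz})}
\]
obeys the upper bound in \eqref{three}, so \eqref{covT} remains true. Put
$\chi(u,w):=g(u)-g(u-w)$. Applying \eqref{russo} to the grains containing $x$, we get
\begin{align*}
\E[(V-m)g(V)]&=q\int_W\big(\E_1^xg(V)-\E_0^xg(V)\big)\d x\\
&=q\int_0^1\!\!\int_W\int_{K\ni x}\E_s^x\chi(V,U_K)\,\Lambda(\d K)\,\d x\,\d s .
\end{align*}
By \eqref{vbar}, the same triple integral of $v$ equals $\sigma^2$. As in Step 3,
\begin{align*}
|\E_s^x[\chi(V,U_K)-\chi(V,v)]|&\le\tfrac32\Cov_s^x(U_K,V),\\
|\E_s^x\chi(V,v)-\E\chi(V,v)|&\le v\,a(x),\\
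|\E\chi(V,v)-v\,\E g'(V)|&\le\tfrac12v^2\le\tfrac12v_0^2+v\,a(x).
\end{align*}
The triple integral of $v_0^2$ is $\int x^3\Pi(\d x)$. By \eqref{aT}, \eqref{vbar} and \eqref{covT},
the total error is at most $\frac72T+\frac12\int x^3\Pi(\d x)$. \hfill$\Box$

\subsection{The three-point inequality}

\begin{proposition}\label{prop2}
If $W\in\mathcal K$ and \eqref{reg} holds with $\kappa\ge\nu$, then
\[
T\le2^{\nu+1}\nu!\,(8\kappa)^{2\nu}\,\frac{\sigma^4}{m},\qquad
\sup_{x\in W}a(x)\le2(8\kappa)^\nu\,\frac{\sigma^2}{m}.
\]
\end{proposition}

Different grains measure the distances between three points in different norms, and they may
disagree about which pair is closest. The next lemma controls this effect with a constant that does
not depend on the number of norms.

\begin{lemma}\label{helly}
For origin-symmetric convex bodies $B_0,\dots,B_n$ and $x,y\in\R^\nu$,
\[
\Big|\bigcap_{i=0}^n\big((x+B_i)\cup(y+B_i)\big)\Big|\le2^\nu\nu!\,\Big|\bigcap_{i=0}^nB_i\Big|.
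\]
\end{lemma}

\noi{\bf Proof.} Let $E$ be the union of the polar bodies of the $B_i$. Choose
$u_1,\dots,u_\nu\in E$ maximizing $D:=|\det(u_1,\dots,u_\nu)|$. By Cramer's rule, every $u\in E$
equals $\sum c_ju_j$ with $|c_j|\le1$. Therefore $\bigcap B_i$ contains
$\{t:\sum_j|\langle u_j,t\rangle|\le1\}$, which has volume $2^\nu/(\nu!D)$. If $z$ belongs to the
set on the left-hand side, then each $\langle u_j,z\rangle$ is within distance $1$ of
$\langle u_j,x\rangle$ or of $\langle u_j,y\rangle$. That set thus has volume at most $4^\nu/D$.
\hfill$\Box$

\medskip
\noi{\bf Proof of Proposition~\ref{prop2}.}
{\it Step 1: translates of one grain.} The function $t\mapsto|K\setminus(K+t)|$ is subadditive and
equals $|K|$ when $\|t\|_K>1$. Applying this to $nt$ with $n=\lfloor1/\|t\|_K\rfloor+1$, we get
\begin{equation}\label{two}
|K\setminus(K+t)|\ge\tfrac12|K|\min(1,\|t\|_K).
\end{equation}
Let $\psi(d):=\min(1,d/8)$. We claim that
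\begin{equation}\label{union}
\frac{|(x-K)\cup(y-K)\cup(z-K)|}{|K|}-1\ge
\psi(\|x-y\|_K)+\psi\big(\min(\|z-x\|_K,\|z-y\|_K)\big).
\end{equation}
Let $d_1\le d_2\le d_3$ be the three distances. One of the two arguments of $\psi$ is $d_1$, so the
right-hand side is at most $\psi(d_1)+\psi(d_3)$. If $d_3\le2$, then by \eqref{two} the left-hand
side is at least $d_3/4\ge(d_1+d_3)/8$. If $d_3>2$, then $d_2>1$, and one translate is disjoint from
the other two. The left-hand side is then at least $1+\frac12\min(1,d_1)$. This proves
\eqref{union}.

\smallskip
\noi{\it Step 2: comparison with a mixture of convex bodies.} Let $\pi$ be the image of
$|K|\,Q(\d K)\,\d u$, $u\in(0,1)$, under $(K,u)\mapsto8u\conv(K-K)$. It is a measure of mass $\mu$
on origin-symmetric convex bodies. Put
\[
\rho(t):=\pi\{B:t\in B\},\qquad \rho(t,t'):=\pi\{B:t\in B\text{ or }t'\in B\}.
\]
Then
\[
\mu-\rho(t)=\int|K|\,\psi(\|t\|_K)\,Q(\d K),
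\]
and the same formula holds for $\rho(t,t')$ with $\min(\|t\|_K,\|t'\|_K)$ in place of $\|t\|_K$.
From \eqref{two}, \eqref{reg} and \eqref{union} we obtain
\begin{equation}\label{rho}
r(t)\le\rho(t)\le r\Big(\frac{t}{8\kappa}\Big),\qquad \Gamma(x,y,z)\le\rho(x-y)+\rho(z-x,z-y).
\end{equation}
Since $\e^{\rho}(1-\e^{-r})\le\e^\rho-1$ for $r\le\rho$, it follows that
\begin{equation}\label{Trho}
T\le q^3\int_{W^3}\big(\e^{\rho(x-y)}-1\big)\big(\e^{\rho(z-x,z-y)}-1\big)\,\d x\,\d y\,\d z .
\end{equation}

\noi{\it Step 3: integration.} Let $B_0:=W-W$ and $I:=\int_{B_0}(\e^{\rho(t)}-1)\d t$. For
$x,y\in W$ we have $W\subset y+B_0$. Expanding the exponential and using Lemma~\ref{helly},
\begin{align*}
\int_W\big(\e^{\rho(z-x,z-y)}-1\big)\d z
&=\sum_{n\ge1}\frac1{n!}\int\Big|W\cap\bigcap_{i=1}^n\big((x+B_i)\cup(y+B_i)\big)\Big|
\prod_{i=1}^n\pi(\d B_i)\\
&\le2^\nu\nu!\sum_{n\ge1}\frac1{n!}\int\Big|\bigcap_{i=0}^nB_i\Big|\prod_{i=1}^n\pi(\d B_i)
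=2^\nu\nu!\,I .
\end{align*}
Hence $T\le2^\nu\nu!\,q^3|W|I^2$ by \eqref{Trho}. Also $a(x)\le qI$ for $x\in W$.

By \eqref{cov}, $|W\cap(W+t)|\ge\frac78|W|$ for $t\in B_0/(8\kappa)$. So \eqref{msd} and \eqref{rho}
give
\[
I\le(8\kappa)^\nu\int_{B_0/(8\kappa)}(\e^{r(t)}-1)\,\d t\le\frac87(8\kappa)^\nu\frac{\sigma^2}{q^2|W|}.
\]
Both assertions follow. \hfill$\Box$

\medskip
\noi{\bf Proof of Theorem~\ref{thm1}.} Combine Propositions~\ref{prop1} and~\ref{prop2} with
$\kappa=\nu$. \hfill$\Box$

\medskip
\noi{\bf Proof of Corollary~\ref{cor1}.} Since $S/\sigma\le\delta^{-1/2}$, a normal limit forces
$\delta\to0$. If $\delta\to0$, then by \eqref{main} the characteristic functions of $S/\sigma$ and
$(Y+\tau G)/\sigma$ differ by $o(1)$. The latter variable is infinitely divisible with mean $0$ and
variance $1$. It converges to $G$ exactly when its L\'evy measure satisfies the Lindeberg condition.
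\hfill$\Box$

\medskip
\noi{\bf Proof of Corollary~\ref{cor2}.} Write $r=Mr_1$, $\mu=M\mu_1$ and $\gamma:=\mu_1-r_1$. Since
$r_1$ is bounded below near $0$, we have $\sigma^2\ge cq^2M|W|$. In particular $\sigma/q\to\infty$.
From $h(u+K)\le|K|$ and $\int h(u+K)\d u=|K||W|$ we get
\[
\int_{x>\eta\sigma}x^2\,\Pi(\d x)\le q^2M|W|\,\E\big[|\Xi|^2;\,|\Xi|>\eta\sigma/q\big]=o(\sigma^2).
\]
Likewise $\int x^3\Pi(\d x)\le q^3M|W|\,\E|\Xi|^3\le C\sigma^4/m$ if the third moment is finite. It
remains to show that $\delta\asymp1/n_\lambda$.

By \eqref{two} and the assumption on the surface area,
\begin{equation}\label{gam}
c\min(1,|t|)\le\gamma(t)\le C|t| .
\end{equation}
The lags $|t|\le c/M$ in \eqref{msd} give $\sigma^2\ge c\,mM^{-\nu}$. Conversely, using
$\e^r-1\le r\e^r$ for $|t|>1$ and $\int r_1=\E|\Xi|^2$,
\[
\sigma^2\le m\Big(\int_{|t|\le1}\e^{-cM|t|}\,\d t+M\e^{-cM}\E|\Xi|^2\Big)\le C\,mM^{-\nu}.
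\]
Thus $\delta\asymp1/(mM^\nu)\asymp1/n_\lambda$. \hfill$\Box$

\subsection{Discussion}

The first example shows that the order of the bound in Theorem~\ref{thm1}(i) is attained, and that
the constant must depend on the dimension. The second shows that a condition on the shape of the
grains is needed.

\begin{example}\label{ex1}
Let the grains be unit cubes of intensity $M$, and let $W=[0,\lambda]^\nu$. As $\lambda\to\infty$,
\begin{gather*}
\frac{\sigma^2}{m}\to q\int(\e^{r(t)}-1)\,\d t,\qquad \frac{\E(Y+\tau G)^3}{m}\to q^2M,\\
-\frac{\E S^3}{m}\to q^2\iint\big(\e^{\Gamma(0,y,z)}-\e^{r(y)}-\e^{r(z)}-\e^{r(y-z)}+2\big)\,\d y\,\d z .
\end{gather*}
All integrands have bounded support. Now let $M\to\infty$. The volume of a union of nearly
coincident unit cubes is, to first order, $1$ plus the sum over the coordinates of the ranges of
their centers. The two integrals, with their prefactors, are therefore asymptotic to $(2/M)^\nu$ and
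$(6/M^2)^\nu$. In this iterated limit $\delta\to0$ and
\begin{equation}\label{sharp}
\frac{|\E S^3-\E(Y+\tau G)^3|}{\sigma^4/m}\to\Big(\frac32\Big)^\nu .
\end{equation}
\end{example}

\begin{example}\label{ex2}
Let $\nu=1$ and fix $k\ge2$. Take as grain the image of $[0,n]\times\{0,\dots,n-1\}^{k-1}$ under the
homomorphism
\[
\R\times\mathbb Z^{k-1}\to\R,\qquad(u,j_1,\dots,j_{k-1})\mapsto u+\sum_ij_i(100n)^i ,
\]
with intensity $Mn^{-k}$. This map is injective and measure preserving on the part of
$\R\times\mathbb Z^{k-1}$ inside $[-10n,10n]^k$. The integrals of Example~\ref{ex1} involve only
configurations in the image of that part. After rescaling, they converge as $n\to\infty$ to the
integrals for cubes in $\R^k$. The ratio in \eqref{sharp} can thus be made arbitrarily close to
$(3/2)^k$, for any $k$. Hence no constant makes \eqref{main} true for all compact grains on the
line.
\end{example}

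\section{Limit distributions under arbitrary normalization}\label{sec:lim}

Consider any sequence of measures $Q$ on $\mathcal K$ satisfying \eqref{mu} and of windows
$W\in\mathcal K$, in a fixed dimension $\nu$. Part of $\tau^2$ may come from grains that are absent
from the window with high probability. To discard this part, define
\[
\tau_\eps^2:=q^2\int_{W^2}(\e^{r_{xy}}-1-r_{xy})\,\I(r_{xy}>\eps)\,\d x\,\d y .
\]

\begin{theorem}\label{thm2}
(i) We have $(1-\widehat p)/(1-p)\to1$ in probability if and only if $\delta\to0$.

\noi (ii) Suppose this is the case. Choose $\eps\in(0,1]$ with $\eps\to0$ and $\delta/\eps^2\to0$,
and let $b>0$ be any sequence of constants. Then $S/b$ converges in distribution if and only if
\[
\frac{Y+\tau_\eps G}{b}
\]
does, and the two limits are the same.
\end{theorem}

The convergence of the second sequence is decided by the classical criterion for infinitely
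divisible laws \cite[Theorem 8.7]{Sato}. So Theorem~\ref{thm2} gives necessary and sufficient
conditions, in terms of $\Pi$ and $\tau_\eps$, for convergence to any given law. For limits that are
unbounded above, such as the Gaussian and stable limits mentioned in the introduction, its
hypothesis is automatic.

\begin{corollary}\label{cor3}
Let $\xi$ be a random variable that is not bounded above. If $S/b\limd\xi$, then $\delta\to0$. There
exist models, windows and constants with $S/b\limd\xi$ if and only if $\xi$ is infinitely divisible,
its L\'evy measure is carried by $(0,\infty)$, and it has a finite mean $\E\xi\le0$.
\end{corollary}

\noi{\bf Proof of Theorem~\ref{thm2}.} (i) The ratio in question is $V/m$, so $\delta\to0$ is
sufficient. For the converse, apply Theorem~\ref{thm1}(i) to $f(x)=x^3$. Since
$\E(Y+\tau G)^3=\int x^3\Pi(\d x)\ge0$,
\[
\E(V/m)^3=1+3\delta-\E S^3/m^3\le1+3\delta+6C_\nu\delta^2 .
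\]
If $V/m\to1$ in probability, then $\E|V/m-1|=2\E(1-V/m)_+\to0$. By the Cauchy--Schwarz inequality,
\[
\delta^2\le\E|V/m-1|\ \E|V/m-1|^3\le o(1)\,(2+3\delta+6C_\nu\delta^2).
\]
Hence $\delta\to0$.

\smallskip
(ii) Put $Z:=Y+\tau_\eps G$ and
\[
\Psi(b):=\frac{\tau_\eps^2}{b^2}+\int\min\Big(1,\frac{x^2}{b^2}\Big)\Pi(\d x).
\]
It suffices to prove that if one of $S/b$ and $Z/b$ is tight, then their characteristic functions
differ by $o(1)$ at every point. In Steps 1--3 we assume that $\Psi(b)$ is bounded. Step 4 removes
this assumption.

\smallskip
\noi{\it Step 1: large grains.} Let $\mathcal L$ be the translation invariant class of grains $K$
with $q\max_uh(u+K)>b$, and let $N:=\Lambda\{K\in\mathcal L:h(K)>0\}$. By the Brunn--Minkowski
inequality, $u\mapsto h(u+K)^{1/\nu}$ is concave on its support $W-K$. It is therefore at least half
of its maximum on a set of measure $2^{-\nu}|W-K|$. Consequently
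\[
N\le8^\nu\,\Psi(b)=O(1).
\]
Let $\mu'':=\int_{\mathcal L}|K|\,Q(\d K)$. Since
$\int h^2\,\d\Lambda=\int_{W^2}r_{xy}\,\d x\,\d y\le\delta|W|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mu2}
\mu''=\frac1{|W|}\int_{\mathcal L}h\,\d\Lambda\le\sqrt{N\delta}=o(\eps).
\end{equation}
Let $K_1,K_2,\dots$ be the finitely many grains of $\mathcal N$ in $\mathcal L$ with $h(K_i)>0$, and
set $\Sigma:=q\sum_ih(K_i)$. Then $\E\Sigma=m\mu''$.

\smallskip
\noi{\it Step 2: small grains.} We mark with a prime all quantities of the Boolean set formed by the
grains outside $\mathcal L$. (If there are none, this step is trivial.) Thus $q'=q\e^{\mu''}\sim q$,
$r-\mu''\le r'\le r$ and $\delta'\le\delta$. We have
\begin{equation}\label{Zdec}
Z=(Y^\circ+\tau_\eps G)+\Sigma-m\mu'',\qquad Y^\circ:=\e^{-\mu''}Y',
\end{equation}
where $\Var Y^\circ\le b^2\Psi(b)$ because $qh\le b$ outside $\mathcal L$.

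The function $k(u):=\e^u-1-u$ satisfies $(\log k)'(u)\le1+2/u$, and $k(u)\le u^2$ on $[0,1]$. By
\eqref{mu2}, $k(r')/k(r)\to1$ uniformly on $\{r>\eps\}$, while $k(r')\le\eps r'$ on $\{r\le\eps\}$.
Hence
\[
\tau'^2=(1+o(1))\tau_\eps^2+O(\eps\Var Y')=\tau_\eps^2+o(b^2).
\]
In particular $\sigma'=O(b)$, and
\[
\frac{\sigma'^4}{m'b^3}=\Big(\frac{\sigma'}{b}\Big)^3\sqrt{\delta'}\to0 .
\]
Theorem~\ref{thm1}(i) now shows that the characteristic functions of $S'/b$ and
$(Y^\circ+\tau_\eps G)/b$ differ by $o(1)$. Both sequences are bounded in $L^2$ and independent of
the large grains.

\smallskip
\noi{\it Step 3: adding the large grains.} Let $F:=W\cap\bigcup_iK_i$, so that
$V=V'-|F\setminus\mathcal X'|$. Given the large grains, $|F\setminus\mathcal X'|$ has mean $q'|F|$
and variance at most $q'|F|\sup_Wa'$. By Proposition~\ref{prop2},
$\sup_Wa'\le C\sigma'\sqrt{\delta'}=o(b)$. Therefore
\[
|F\setminus\mathcal X'|=q'|F|+o_\P(b+q'|F|).
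\]
Next,
\[
0\le\sum_ih(K_i)-|F|\le\zeta\sum_ih(K_i),\qquad
\zeta:=\sum_{i\ne j}\frac{|K_i\cap K_j\cap W|}{h(K_i)} .
\]
The Mecke formula \cite[Chapter 4]{LP} gives $\E\zeta=N\mu''\to0$. Thus
\begin{equation}\label{Sdec}
S=S'+\Sigma-(m'-m)+o_\P(b+\Sigma),\qquad m'-m=(1+o(1))\,m\mu''.
\end{equation}
The event $\{\Sigma=0\}$ has probability $\e^{-N}\ge c$. On it, $S=S'-(m'-m)$ and
$Z=Y^\circ+\tau_\eps G-m\mu''$. By Step 2, tightness of either $S/b$ or $Z/b$ therefore implies
\begin{equation}\label{ES}
\E\Sigma=m\mu''=O(b).
\end{equation}
Then \eqref{Sdec} becomes $S=S'+\Sigma-m\mu''+o_\P(b)$. Comparing with \eqref{Zdec} and using Step 2,
we see that the characteristic functions of $S/b$ and $Z/b$ differ by $o(1)$.

\smallskip
\noi{\it Step 4: boundedness of $\Psi(b)$.} Suppose that one of $S/b$ and $Z/b$ is tight and that
$\Psi(b)\to\infty$ along a subsequence. The function $\Psi$ is continuous and tends to $0$ at
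infinity, so we can choose $b_*>b$ with $\Psi(b_*)=1$. As $u^2\Psi(u)$ is nondecreasing,
$b_*/b\to\infty$. Hence one of $S/b_*$ and $Z/b_*$ tends to $0$ in probability. By Steps 1--3,
applied with $b_*$, so does the other. But
\[
-\int_0^1\log|\E\e^{\i\theta Z/b_*}|\,\d\theta
=\frac{\tau_\eps^2}{6b_*^2}+\int\Big(1-\frac{\sin(x/b_*)}{x/b_*}\Big)\Pi(\d x)\ge c\,\Psi(b_*)=c ,
\]
which is a contradiction. \hfill$\Box$

\medskip
\noi{\bf Proof of Corollary~\ref{cor3}.} Suppose $S/b\limd\xi$. Since $S\le m$ and $\xi$ is unbounded
above, $m/b\to\infty$. Thus $S/m\to0$ in probability, and Theorem~\ref{thm2} gives $\delta\to0$ and
$Z/b\limd\xi$. It follows that $\xi$ is infinitely divisible with L\'evy measure on $(0,\infty)$. By
\eqref{Zdec} and \eqref{ES}, the negative parts of the centered variables $Z/b$ are bounded in
$L^2$. Fatou's lemma then gives $\E|\xi|<\infty$ and $\E\xi\le0$.

Conversely, every such $\xi$ is a limit of centered compound Poisson laws whose L\'evy measures
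$\Pi_j$ have finite support in $(0,\infty)$. (A Gaussian variance $s^2$ is produced by a mass
$s^2j^2$ at $1/j$, and a negative mean by a mass $|\E\xi|/j$ at $j$.) For fixed $j$, let $W$ be the
unit cube and let $Q$ be the image of $\Pi_j$ under $x\mapsto[0,(\eta x)^{1/\nu}]^\nu$. As
$\eta\to0$, with probability tending to one the grains meeting $W$ are disjoint and contained in
$W$. Also $p=\eta\int x\,\Pi_j(\d x)+O(\eta^2)$. So $S/\eta$ converges to the $j$th compound Poisson
law. A diagonal argument finishes the proof. \hfill$\Box$

\section{Randomly homothetic Boolean set of high intensity}\label{sec:hom}

Let the generic grain be $\Xi=R^{1/\nu}\Xi^0$. Here $\Xi^0$ is a random convex body in the unit
ball, and $R>0$ is independent of $\Xi^0$ with
\[
\P(R>x)\sim c_Rx^{-\alpha},\qquad x\to\infty,\qquad 1<\alpha<2 .
\]
The germs have intensity $M$, so that $q=\e^{-M\mu_1}$ with $\mu_1:=\E|\Xi|$. We observe the Boolean
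set on the subspace $\R^d\times\{0\}$, $1\le d\le\nu$, in a window $W=\lambda A$, where $A$ is a
convex body in $\R^d$. The case $d=\nu$ is that of full observation. The quantities $\widehat p$,
$S$ and $\delta$ now refer to $d$-dimensional volume, and $w:=|W|=\lambda^d|A|$.

As in \cite{BDS}, the relevant index is
\[
\alpha_0:=1+\frac\nu d(\alpha-1).
\]
Let $g(y)$ be the $d$-dimensional volume of $\{t\in\R^d:(t,y)\in\Xi^0\}$. For $t\in\R^d\setminus\{0\}$,
let $\ell(t)$ be $|t|$ times the mean $(\nu-1)$-dimensional volume of the projection of $\Xi$ along
$(t,0)$. Put
\[
c_0:=\frac{c_R\,\alpha\nu}{\alpha_0d}\ \E\int_{\R^{\nu-d}}g(y)^{\alpha_0}\,\d y,\qquad
c_1:=\int_{\R^d}\e^{-\ell(t)}\,\d t ,
\]
where $c_0=c_R\E|\Xi^0|^\alpha$ if $d=\nu$. For $\alpha_0<2$, let $L$ be the $\alpha_0$-stable
variable, independent of $G$, with
\[
\log\E\e^{\i\theta L}=\i\theta c_0\int_0^\infty(\e^{\i\theta x}-1)x^{-\alpha_0}\,\d x .
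\]
The large grains and the holes produce fluctuations of the respective sizes
\[
b_1:=q\,(Mw)^{1/\alpha_0},\qquad b_2:=(c_1qwM^{-d})^{1/2}.
\]

\begin{theorem}\label{thm3}
Assume $\alpha_0<2$. Let $\lambda\to\infty$ and $M=M(\lambda)\to\infty$.

\noi (i) We have $(1-\widehat p)/(1-p)\to1$ in probability if and only if $qwM^d\to\infty$.

\noi (ii) If $qwM^d\to\infty$ and $b_1/(b_1+b_2)\to\vartheta\in[0,1]$, then
\[
\frac{w(\widehat p-p)}{b_1+b_2}\limd\vartheta L+(1-\vartheta)G .
\]
\end{theorem}

\begin{remark}
Define two critical values of $\mu=M\mu_1$ by
\[
\mu_*:=\Big(\frac2{\alpha_0}-1\Big)\log w+\Big(\frac2{\alpha_0}+d\Big)\log\log w,\qquad
\mu^*:=\log w+d\log\log w .
\]
The limit is stable if $\mu-\mu_*\to-\infty$. It is the sum of independent stable and Gaussian
variables if $\mu-\mu_*$ converges. It is Gaussian if $\mu-\mu_*\to\infty$ and
$\mu-\mu^*\to-\infty$. Otherwise, if $\mu-\mu^*$ is bounded below, no limit of $S/b$ is unbounded
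above, by Corollary~\ref{cor3}. The value $\mu^*$ is the coverage threshold of \cite{Hall85,Jan}.
When $\alpha_0>2$, the volumes of the sections of the grains have a finite second moment, by
\eqref{tail} below, and Corollary~\ref{cor2} applies instead.
\end{remark}

\noi{\bf Proof of Theorem~\ref{thm3}.}
{\it Step 1: the section.} Up to a null set, the section is a Boolean set in $\R^d$ with convex
grains and grain measure $MQ_1$. Here $Q_1$ is the image of $\P(\Xi\in\d K)\,\d y$ under
$(K,y)\mapsto\{t:(t,y)\in K\}$, restricted to sections of positive volume. Its covariance function
is $Mr_1$, where $r_1(t):=\E|\Xi\cap(\Xi+(t,0))|$. By scaling,
\[
\bar F(x):=Q_1\{|K|>x\}=\E\int_{\R^{\nu-d}}R^{1-d/\nu}\,\I\big(R^{d/\nu}g(y)>x\big)\,\d y .
\]
The function $u^{\alpha_0d/\nu}\,\E[R^{1-d/\nu};R>u]$ is bounded and tends to
$c_R\alpha\nu/(\alpha_0d)$ as $u\to\infty$. Since $g$ is bounded and supported in the unit ball,
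dominated convergence gives
\begin{equation}\label{tail}
\bar F(x)\le Cx^{-\alpha_0},\qquad x^{\alpha_0}\bar F(x)\to c_0\quad(x\to\infty).
\end{equation}
This computation is the one made in \cite[Section 4]{BDS}. We also have
\begin{equation}\label{far}
r_1(t)\le\E\big[|\Xi|;\,2R^{1/\nu}\ge|t|\big]\le C|t|^{-d(\alpha_0-1)} .
\end{equation}

\noi{\it Step 2: the Gaussian term.} Let $\gamma:=\mu_1-r_1$. For a convex body $K$, the volume
$|K\setminus(K+t)|$ is the integral of $\min(|t|,\text{chord length})$ over the lines parallel to
$t$. Hence $M\gamma(t/M)\to\ell(t)<\infty$ by monotone convergence. As in \eqref{gam},
$\gamma(t)\ge c\min(1,|t|)$. For any $\eps\in[1/M,1]$,
\[
\frac{\tau_\eps^2}{qw}=\int_{\R^d}\frac{|W\cap(W+t)|}{w}
\Big(\e^{-M\gamma(t)}-q\big(1+Mr_1(t)\big)\Big)\I(Mr_1(t)>\eps)\,\d t .
\]
On $\{|t|>1\}$ the integrand is at most $\e^{-cM}$. By \eqref{far} it vanishes outside a set whose
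measure is polynomial in $M$. So this region contributes $o(M^{-d})$. On $\{|t|\le1\}$ substitute
$t=u/M$. The integrand is then bounded by $\e^{-c|u|}$ and tends to $\e^{-\ell(u)}$. Therefore
\begin{equation}\label{taub}
\tau_\eps\sim b_2 .
\end{equation}
By \eqref{msd} and \eqref{far},
\[
0\le\delta-\frac{\tau_\eps^2}{m^2}\le\frac{2}{w^2}\int_{W^2}r_{xy}\,\d x\,\d y\le CMw^{1-\alpha_0},
\qquad \frac{\tau_\eps^2}{m^2}\sim\frac{c_1}{qwM^d}.
\]
If $qwM^d\to\infty$, then $M=O(\log w)$ and $Mw^{1-\alpha_0}\to0$. So $\delta\to0$ if and only if
$qwM^d\to\infty$. Part (i) now follows from Theorem~\ref{thm2}(i).

\smallskip
\noi{\it Step 3: the stable term.} Assume $qwM^d\to\infty$, and put $B:=(Mw)^{1/\alpha_0}$. Then
$B/w\to0$. Fix $\theta\in\R$ and let $j(v):=(\e^{\i\theta v/B}-1-\i\theta v/B)/v$, with $j(0):=0$.
Note that $|j(v)|\le CB^{-1}\min(1,v/B)$ and
\[
\log\E\e^{\i\theta Y/b_1}=\int h\,j(h)\,\d\Lambda=\int_W\int_{K\ni x}j(h(K))\,\Lambda(\d K)\,\d x .
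\]
If $h(K)$ is replaced by $|K|$, integration by parts and \eqref{tail} turn this expression into
\[
Mw\int|K|\,j(|K|)\,Q_1(\d K)=\i\theta\int_0^\infty(\e^{\i\theta x}-1)B^{\alpha_0}\bar F(Bx)\,\d x
\to\log\E\e^{\i\theta L}.
\]
To bound the error of this replacement, fix $\eta>0$. The points $x\in W$ within distance
$\eta\lambda$ of the boundary have measure at most $C\eta w$. By \eqref{tail}, they contribute at
most
\[
C\eta\,\frac{Mw}{B}\int|K|\min(1,|K|/B)\,Q_1(\d K)\le C\eta .
\]
For the other points $x$, a grain $K\ni x$ has $h(K)=|K|$ unless $2R^{1/\nu}\ge\eta\lambda$. By
\eqref{far}, they contribute at most
\[
C_\eta\,\frac{Mw}{B}\,w^{1-\alpha_0}=C_\eta\Big(\frac Bw\Big)^{\alpha_0-1}\to0 .
\]
As $\eta$ is arbitrary, $Y/b_1\limd L$.

Part (ii) follows from this convergence, \eqref{taub} and Theorem~\ref{thm2}(ii), applied with
$b=b_1+b_2$ and $\eps=\max(1/M,\delta^{1/4})$. \hfill$\Box$

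\end{document}
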